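\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}
\numberwithin{figure}{section}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ZN}{\mathbb{Z}/N\mathbb{Z}}
\newcommand{\SL}{\textnormal{SL}_2}
\newcommand{\E}{\mathscr{E}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\HH}{\mathscr{H}}
\DeclareMathOperator{\Tr}{Tr}

\title{\bf\large Irreducible friezes and induced cycles in Farey complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

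\maketitle

\begin{abstract}
Friezes with boundary entries $\pm1$ can be cut into irreducible pieces, which play the part of the triangles in Conway and Coxeter's theory. Mabilat conjectured that over the integers modulo $N$ these pieces have size at most $N$ plus a constant. The known bounds for the largest size were of orders $N$ and $N^2$. We disprove the conjecture by constructing irreducible pieces of size at least $N^{3/2-o(1)}$ for every $N$. We also prove that the exponent $3/2$ is sharp for prime powers and for almost all integers, and that for these moduli there are $\exp(N^{3/2+o(1)})$ irreducible pieces.

The method rests on Short, Van Son, and Zabolotskii's description of friezes as paths in Farey complexes, under which irreducible friezes become induced cycles. We build long induced cycles using totally real number fields, and we bound their length using an inequality for points and lines modulo $N$.
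\end{abstract}

\section{Introduction}\label{sec1}

Our aim is to find how large an irreducible frieze over the integers modulo $N$ can be. In particular, we show that a conjecture of Mabilat, which predicts linear growth in $N$, is false, and we determine the true exponent of growth for almost all $N$.

Figure~\ref{fig1} shows a frieze over $\Z/5\Z$. In each diamond of four entries, the product of the left and right entries exceeds that of the top and bottom entries by 1. The frieze is generated by the six entries $2,3,2,3,2,3$ from its third row.

\begin{figure}[ht]
\[
\cdots\quad
\begin{array}{ccccccccccccc}
0&&0&&0&&0&&0&&0&&0\\
&1&&1&&1&&1&&1&&1&\\
2&&3&&2&&3&&2&&3&&2\\
&0&&0&&0&&0&&0&&0&\\
2&&3&&2&&3&&2&&3&&2\\
&4&&4&&4&&4&&4&&4&\\
0&&0&&0&&0&&0&&0&&0
\end{array}
\quad\cdots
\]
\caption{An irreducible frieze over $\Z/5\Z$}
\label{fig1}
\end{figure}

It is customary to work with the generating sequences in place of the friezes themselves. All rings below are commutative with identity, and $N\geq2$.

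\begin{definition}
A \emph{$\lambda$-quiddity} of \emph{size} $n$ over a ring is a sequence $(c_1,\dots,c_n)$ in that ring such that
\[
\begin{pmatrix}c_n&-1\\1&0\end{pmatrix}\dotsb\begin{pmatrix}c_2&-1\\1&0\end{pmatrix}\begin{pmatrix}c_1&-1\\1&0\end{pmatrix}=\pm\begin{pmatrix}1&0\\0&1\end{pmatrix}.
\]
\end{definition}

Picture the terms as labels on the corners of a polygon. Gluing two labelled polygons along a side, and adding the labels that meet, gives the operation
\[
(a_1,\dots,a_m)\oplus(b_1,\dots,b_l)=(a_1+b_l,a_2,\dots,a_{m-1},a_m+b_1,b_2,\dots,b_{l-1}).
\]

\begin{definition}
A $\lambda$-quiddity of size at least 3 is \emph{reducible} if, after a cyclic permutation and possibly a reversal, it has the form $(a_1,\dots,a_m)\oplus(b_1,\dots,b_l)$, where $m,l\geq3$ and $(b_1,\dots,b_l)$ is a $\lambda$-quiddity. Otherwise it is \emph{irreducible}.
\end{definition}

In this situation $(a_1,\dots,a_m)$ is a $\lambda$-quiddity too, so the irreducible $\lambda$-quiddities are the pieces from which the others are assembled. We write $\ell_N$ for the largest size of an irreducible $\lambda$-quiddity over $\ZN$.

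Let us summarise what is known about these pieces. Conway and Coxeter's theorem \cite{CoCo} says that positive integer friezes are assembled from copies of the triangle $(1,1,1)$. Ovsienko \cite{Ov} described all $\lambda$-quiddities with positive integer terms, and Cuntz and Holm \cite{CuHo} treated arbitrary integers. Irreducibility was introduced by Cuntz \cite{Cu}, who showed that the irreducible $\lambda$-quiddities over $\Z$ have size 3 or 4 and raised the problem of describing them in other settings. Mabilat took up the problem for $\ZN$ in \cite{Ma1} and made two conjectures. The first was that $\ell_N$ is finite. The second was that there is a constant $K$ with
\begin{equation}\label{conj}
\ell_N\leq N+K,\quad\text{for all }N.
\end{equation}
Cuntz and Mabilat \cite{CuMa} investigated small moduli by computer. Mabilat proved the first conjecture in \cite{Ma2}, with the bounds
\[
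N\leq \ell_N\leq \frac{|\SL(\ZN)|}{2N}+2,\quad\text{for }N\geq3,
\]
and has since studied the largest size over polynomial and power series rings \cite{Ma3}. The lower bound here comes from $(2,2,\dots,2)$, and the upper bound has order $N^2$. We know of no earlier improvement to either exponent.

Our first theorem shows that \eqref{conj} fails by a power of $N$. We write $\omega(N)$ for the number of distinct prime factors of $N$, and $\Omega(N)$ for the number of prime factors counted with multiplicity.

\begin{theorem}\label{thmA}
There is an absolute constant $C$ such that, for every $N$,
\[
\ell_N\geq N^{3/2-\varepsilon(N)},\quad\text{where }\varepsilon(N)=C\left(\frac{\omega(N)}{\log N}\right)^{1/3}.
\]
\end{theorem}

Since $\omega(N)!\leq N$, we have $\varepsilon(N)\to0$ as $N\to\infty$. Thus, whatever the value of $K$, the inequality in \eqref{conj} holds for only finitely many $N$. Our second theorem is an upper bound. It involves the quantity
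\[
\eta(N)=\prod_{p^e\parallel N}\left(1+\frac1p\right)(e+1)\left(\frac{\Omega(N)}{e}\right)^{e},
\]
where the product is over the prime powers in the factorisation of $N$.

\begin{theorem}\label{thmB}
For every $N$ we have $\ell_N\leq\eta(N)N^{3/2}+2$.
\end{theorem}

For example, if $N=p^e$, then $\ell_N\leq\frac32(e+1)N^{3/2}+2$. Let $\mathscr{N}$ be the set of those $N$ that are prime powers or satisfy $\Omega(N)\leq\sqrt{\log N}$. This set has density 1, because $\Omega(N)$ has average order $\log\log N$. On $\mathscr{N}$ the exponents in the two theorems agree, and we can also estimate the number of irreducible $\lambda$-quiddities.

\begin{theorem}\label{thmC}
As $N\to\infty$ in $\mathscr{N}$, we have $\ell_N=N^{3/2+o(1)}$, and the number of irreducible $\lambda$-quiddities over $\ZN$ is $\exp(N^{3/2+o(1)})$.
\end{theorem}

Both lower bounds in Theorem~\ref{thmC} hold without restriction on $N$. We do not obtain matching upper bounds for all moduli: Theorem~\ref{thmB} is weak when $N$ is a power of 6, say, or the product of all primes up to some bound.

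The proofs use the following graphs, which Short, Van Son, and Zabolotskii \cite{SSZ} defined for arbitrary rings in order to classify friezes, extending work of Morier-Genoud, Ovsienko, and Tabachnikov \cite{MOT} on the integers. For $u=(a,b)$ and $v=(c,d)$, let $\det(u,v)=ad-bc$.

\begin{definition}
The directed graph $\E_N$ has as vertices the pairs $(a,b)$ that generate the unit ideal of $\ZN$, with an edge $u\to v$ whenever $\det(u,v)=1$. The \emph{Farey complex} $\F_N$ is the undirected graph obtained by identifying each vertex $v$ with $-v$. Its vertices $\pm(a,b)$ are written $a/b$.
\end{definition}

We have no need for the triangular faces of $\F_N$. The central idea of \cite{SSZ} is that a frieze is a path in a Farey complex, with the entries of the frieze given by the determinants of pairs of vertices. For instance, Figure~\ref{fig1} comes from the closed path
\[
\frac10\to\frac01\to\frac42\to\frac20\to\frac03\to\frac34\to\frac10
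\]
in the icosahedron $\F_5$. The three middle rows of the frieze contain no entry $\pm1$, so only consecutive vertices of this path are adjacent; that is, the path is an \emph{induced cycle}. In Section~\ref{sec2} we will see that irreducible $\lambda$-quiddities of size at least 5 correspond to induced cycles. This change of viewpoint lets us find large irreducible $\lambda$-quiddities without writing them down. In Sections~\ref{sec3} and~\ref{sec4} we construct an induced subgraph of $\F_N$ that resembles a box in a lattice of high dimension, and in Section~\ref{sec5} we obtain induced cycles by pulling paths tight inside long tubes in this box. Theorems~\ref{thmB} and~\ref{thmC} are proved in Sections~\ref{sec6} and~\ref{sec7}.

We also borrow from incidence geometry. An induced cycle gives a family of points and lines in which each point lies on its own line and on no other. Hunter, Pohoata, Verstra\"ete, and Zhang \cite{HPVZ} built large families of this kind over prime fields from tangents to parabolas, translated by a set with no square differences. The idea of taking this set to be the elements of trace zero in a totally real field comes from Pohoata's work \cite{Po}. Confining coordinates to boxes, so that congruences become equations, was used for polarity graphs by Mubayi and Williford \cite{MuWi}. Our additions are to place such a configuration in $\F_N$ for every modulus $N$, and to thicken it so that its separate edges join up into a long cycle. As for upper bounds, the exponent $3/2$ for such families is due to Ill\'es, Sz\H{o}nyi, and Wettl \cite{ISW} over finite fields and to Cohen, Pohoata, and Zakharov \cite{CPZ} in the Euclidean plane. From the latter we take the idea of comparing positions and slopes at two independent scales, although our argument modulo $N$ is a different one. No result from these five works is assumed.

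\section{Chords and reducibility}\label{sec2}

In this section we express irreducibility in terms of paths. We use three elementary facts from \cite[Sections~2 and~3]{SSZ}. First, $\SL(\ZN)$ acts transitively on the directed edges of $\E_N$, preserving determinants. Second, every path in $\F_N$ lifts to $\E_N$. Third, each bi-infinite path $(v_i)$ in $\E_N$ satisfies
\begin{equation}\label{itin}
v_{i-1}+v_{i+1}=c_iv_i,\quad\text{for }i\in\Z,
\end{equation}
for a unique sequence $(c_i)$, called its \emph{itinerary}, and every sequence is the itinerary of a path that is unique up to the action of $\SL(\ZN)$.

Extend $(c_1,\dots,c_n)$ periodically, and let $(v_i)$ be a path with this itinerary. With vertices written as rows, equation \eqref{itin} reads
\[
\begin{pmatrix}v_{i+1}\\v_i\end{pmatrix}=\begin{pmatrix}c_i&-1\\1&0\end{pmatrix}\begin{pmatrix}v_i\\v_{i-1}\end{pmatrix}.
\]
Hence $(c_1,\dots,c_n)$ is a $\lambda$-quiddity if and only if $v_{i+n}=\pm v_i$ for all $i$, with a fixed sign. In that case $v_0,\dots,v_n$ project to a closed path in $\F_N$. Conversely, a closed path of length $n$ in $\F_N$ lifts to a path with $v_n=\pm v_0$, which we can extend by the rule $v_{i+n}=\pm v_i$ to obtain a $\lambda$-quiddity.

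\begin{definition}
A \emph{chord} of a closed path $\langle v_0,\dots,v_n\rangle$ in a graph is a pair of indices $i,j$ such that $v_i$ and $v_j$ are adjacent and $j-i\not\equiv0,\pm1\pmod n$.
\end{definition}

The next lemma is the path form of Cuntz's observation \cite{Cu} that reducibility is detected by frieze entries equal to $\pm1$.

\begin{lemma}\label{chord}
A $\lambda$-quiddity over $\ZN$ of size $n\geq3$ is reducible if and only if a corresponding closed path in $\F_N$ has a chord.
\end{lemma}
\begin{proof}
Permuting the $\lambda$-quiddity cyclically shifts the indices of the path. Reversing it corresponds to reversing the path and swapping the two coordinates of each vertex. Neither operation affects the existence of a chord.

Suppose that $(c_1,\dots,c_n)=(a_1,\dots,a_m)\oplus(b_1,\dots,b_l)$, where $m,l\geq3$ and $(b_1,\dots,b_l)$ is a $\lambda$-quiddity with path $(w_i)$. The paths $\langle v_m,\dots,v_{n+1}\rangle$ and $\langle w_1,\dots,w_l\rangle$ both satisfy \eqref{itin} with coefficients $b_2,\dots,b_{l-1}$, so one is the image of the other under $\SL(\ZN)$. Therefore
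\[
\det(v_m,v_{n+1})=\det(w_1,w_l)=\pm\det(w_1,w_0)=\pm1.
\]
Since $3\leq m\leq n-1$, the indices $1$ and $m$ form a chord.

Suppose now that there is a chord. After shifting indices we have $\det(v_{n+1},v_m)=\delta$, where $\delta=\pm1$ and $3\leq m\leq n-1$. Let $l=n+2-m$, let $w_i=v_{m+i-1}$ for $1\leq i\leq l$, and extend by $w_{i+l}=\delta w_i$. Then $(w_i)$ is a path in $\E_N$. Its itinerary gives a $\lambda$-quiddity $(b_1,\dots,b_l)$ with $(b_2,\dots,b_{l-1})=(c_{m+1},\dots,c_n)$, and
\[
(c_1,\dots,c_n)=(c_1-b_l,c_2,\dots,c_{m-1},c_m-b_1)\oplus(b_1,\dots,b_l).\qedhere
\]
\end{proof}

A closed path of length $n\geq5$ without chords has no repeated vertices. Indeed, if $v_i=v_j$ with $i\not\equiv j$, then $v_i$ is adjacent to $v_{j-1}$ and $v_{j+1}$, which forces $j+1\equiv i-1$ and $j-1\equiv i+1\pmod n$, so $n$ divides 4. Such a path is therefore an induced cycle.

\section{Totally real rings modulo $N$}\label{sec3}

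Here we realise $\ZN$ as a quotient of a ring of totally real algebraic integers with small generators. Throughout Sections~\ref{sec3} to~\ref{sec5} we fix a positive integer $k$ and write
\[
\omega=\omega(N),\qquad D=2^k,\qquad \Lambda=16^{k(\omega+k)}.
\]
Observe that $\Lambda$ is at least as large as each of $256$, $D$, and $9^\omega$. All implied constants are absolute. For an element $\alpha$ of a totally real field, we let $\|\alpha\|$ be the largest absolute value of a conjugate of $\alpha$.

\begin{lemma}\label{ring}
There is a subring $R$ of a totally real field of degree $D$, with a $\Z$-basis $\beta_1=1,\beta_2,\dots,\beta_D$ satisfying $\|\beta_i\|\leq\Lambda$, and there is a ring homomorphism $\varphi\colon R\longrightarrow\ZN$, such that each $\alpha=\sum\alpha^{(i)}\beta_i$ in $R$ has the following properties:
\begin{enumerate}
\item $\Tr\alpha=D\alpha^{(1)}$ and $\|\alpha\|^2\leq\Tr(\alpha^2)$,
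\item $\max_i|\alpha^{(i)}|\leq\|\alpha\|\leq\Lambda^2\max_i|\alpha^{(i)}|$,
\item if $\varphi(\alpha)=0$ and $\|\alpha\|<N^{1/D}$, then $\alpha=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The squares have index at most $2^{\omega+1}$ in $(\ZN)^\times$. More than $k2^{\omega+1}$ of the first $2^{\omega+k+1}$ primes do not divide $N$, so some $k+1$ of them, say $q_0,\dots,q_k$, lie in the same coset of the squares. The $j$-th prime is at most $j^2$ for $j\geq2$, so $q_i\leq16^{\omega+k}$.

Let $d_i=q_0q_i$, for $1\leq i\leq k$, and let $R=\Z[\sqrt{d_1},\dots,\sqrt{d_k}]$. No nonempty product of distinct $d_i$ is a square, so $R$ generates a totally real field of degree $D$. The products of distinct $\sqrt{d_i}$ form a basis $\beta_1=1,\dots,\beta_D$ of $R$, with $\|\beta_i\|\leq\Lambda$, and $R\cong\Z[t_1,\dots,t_k]/(t_1^2-d_1,\dots,t_k^2-d_k)$. Each $d_i$ is a square modulo $N$, and a choice of square roots determines $\varphi$.

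We have $\Tr(\beta_i\beta_j)=0$ for $i\neq j$, which gives the first part of (i). The second part holds because all conjugates are real. Next, each $\beta_i^2$ is a positive integer, so
\[
\sum_i(\alpha^{(i)})^2\leq\sum_i(\alpha^{(i)})^2\beta_i^2=\frac1D\Tr(\alpha^2)\leq\|\alpha\|^2.
\]
Together with the triangle inequality, this gives (ii). Finally, if $\alpha\neq0$ and $\varphi(\alpha)=0$, then $R/\alpha R$ maps onto $\ZN$. The order of $R/\alpha R$ is the absolute value of the norm of $\alpha$, so $N\leq\|\alpha\|^D$, and (iii) follows.
\end{proof}

We fix $R$ and $\varphi$ from now on, and we say that $x\in R$ is \emph{admissible} if $\varphi(2x+1)$ is a unit. The next lemma supplies enough admissible elements for our needs.

\begin{lemma}\label{sieve}
Let $x,u\in R$.
\begin{enumerate}
\item There is an integer $t$ with $1\leq t\leq\Lambda$ such that $x+2t$ is admissible.
\item If $x$ is admissible, then there is an integer $t$ with $1\leq t\leq\Lambda$ such that $x+tu$ and $x+(t+1)u$ are both admissible.
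\end{enumerate}
\end{lemma}
\begin{proof}
In both parts, $t$ must avoid at most two residue classes modulo each odd prime factor $p$ of $N$. The prime 2 imposes no condition, and in (ii) neither does a prime that divides $\varphi(u)$. We count the permitted $t$ with $1\leq t\leq9^\omega$ by inclusion and exclusion. There are at most $3^\omega$ terms, each of which counts a residue class with error less than 1. The main term is at least $9^\omega\prod_p(1-2/p)\geq3^\omega$, so the count is positive.
\end{proof}

\section{Induced subgraphs of Farey complexes}\label{sec4}

In this section we define a graph from the ring $R$, embed a large part of it in $\F_N$, and then study its geometry.

\begin{definition}
The graph $\G$ has as vertices the triples $(\epsilon,a,x)$, where $\epsilon=\pm1$, $a,x\in R$, and $x$ is admissible. Its edges join $(1,a,x)$ to $(-1,a',x')$ whenever
\[
a'-a=2(x-x')^2.
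\]
\end{definition}

To a vertex $(\epsilon,a,x)$ we associate the elements $z=2x+1$ and $y=a+\frac12(1+\epsilon z^2)$ of $R$, and the vertex
\[
\psi(\epsilon,a,x)=\pm\,\varphi(z)^{-1}\bigl(\varphi(y),1\bigr)
\]
of $\F_N$.

\begin{lemma}\label{embed}
Suppose that $X\geq1$ and $16X^2\leq N^{1/D}$. Let $\G_X$ be the subgraph of $\G$ induced on the vertices with $\|a\|\leq X^2$ and $\|z-2X\|\leq X/5$. Then $\psi$ maps $\G_X$ isomorphically onto an induced subgraph of $\F_N$.
\end{lemma}
\begin{proof}
Let $(\epsilon,a,x)$ and $(\epsilon',a',x')$ be vertices of $\G_X$, with $\epsilon\geq\epsilon'$. The determinant of their images is $\pm\varphi(y-y')/\varphi(zz')$, so the images are adjacent if and only if $\varphi(y-y'\pm zz')=0$ for one of the two signs. Now
\[
y-y'\pm zz'=
\begin{cases}
a-a'+\frac12\epsilon(z^2-z'^2)\pm zz', &\text{if }\epsilon=\epsilon',\\
a-a'+\frac12(z\pm z')^2, &\text{if }\epsilon>\epsilon'.
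\end{cases}
\]
All conjugates of $z$ and $z'$ lie between $1.8X$ and $2.2X$, and $\|a-a'\|\leq2X^2$. Hence $\|y-y'\pm zz'\|<12X^2$. By Lemma~\ref{ring}(iii), the images are adjacent if and only if $y-y'\pm zz'=0$ in $R$.

This cannot happen if $\epsilon=\epsilon'$, because then $|y-y'|\leq2.8X^2$ whereas $zz'\geq3.24X^2$. If $\epsilon>\epsilon'$, then it cannot happen with the plus sign, because $\frac12(z+z')^2>6X^2$. With the minus sign it says that $a'-a=2(x-x')^2$. Thus the images are adjacent exactly when the original vertices are.

It remains to check injectivity. If the images are equal, then $\varphi(z\pm z')=0$ for one sign and $\varphi(y-y')=0$. Lemma~\ref{ring}(iii) applies again, and $z+z'>0$, so $z=z'$ and $y=y'$. If $\epsilon>\epsilon'$, then $a'-a=z^2\geq3.24X^2$, which is impossible. Hence $\epsilon=\epsilon'$, $a=a'$, and $x=x'$.
\end{proof}

Next we show that nearby vertices of $\G$ can be joined by paths that do not stray far.

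\begin{lemma}\label{connect}
There is an absolute integer $C_1\geq2$ with the following property. Let $(1,a,x)$ and $(1,a',x')$ be vertices of $\G$ with $a-a'\in8R$, $x-x'\in2R$, and $\|a-a'\|,\|x-x'\|\leq\Lambda^2$. Then they are joined by a path whose vertices $(\epsilon,a'',x'')$ all satisfy $\|a''-a\|,\|x''-x\|\leq\Lambda^{C_1}$.
\end{lemma}
\begin{proof}
Call a path \emph{short} if it has at most $\Lambda^{O(1)}$ edges and, along each edge, the second and third entries change by at most $\Lambda^{O(1)}$ in the norm $\|\cdot\|$. A concatenation of $\Lambda^{O(1)}$ short paths is short. We will use this principle a bounded number of times, so the implied constants remain absolute. It suffices to join the two vertices by a short path.

Say that $h\in R$ is a \emph{shift} at the admissible element $x$ if, for every $b\in R$, there is a short path from $(1,b,x)$ to $(1,b+h,x)$. Negatives of shifts, and sums of $\Lambda^{O(1)}$ shifts, are shifts. If $\|u\|\leq\Lambda^3$ and $x+u$ is admissible, then the path
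\begin{equation}\label{loop}
(1,b,x)\to(-1,b+2u^2,x+u)\to(1,b+2u^2,x+u)\to(-1,b+4u^2,x)\to(1,b+4u^2,x)
\end{equation}
shows that $4u^2$ is a shift.

Now let $u$ be any element with $\|u\|\leq2\Lambda$, and choose $t$ as in Lemma~\ref{sieve}(ii). Then $4t^2u^2$ and $4(t+1)^2u^2$ are shifts. Since
\[
(2t+3)t^2-(2t-1)(t+1)^2=1,
\]
so is $4u^2$. It follows that $8\beta_i=4(\beta_i+1)^2-4\beta_i^2-4$ is a shift for each $i$. By Lemma~\ref{ring}(ii), every $h\in8R$ with $\|h\|\leq\Lambda^5$ is then a shift, at every admissible element.

To finish, let $u=x'-x$. The first two edges of \eqref{loop} lead from $(1,a,x)$ to $(1,a+2u^2,x')$. The element $h=a'-a-2u^2$ lies in $8R$ and satisfies $\|h\|\leq\Lambda^5$, so it is a shift at $x'$, and this takes us to $(1,a',x')$.
\end{proof}

The graph $\G$ also has very long edges, and we remove these by restricting the trace of $a$. Let $\HH$ be the subgraph of $\G$ induced on the vertices with $|a^{(1)}|\leq\Lambda^{C_1}$. Let $m=2D-1$ and $L=2D\Lambda^{C_1}$, and define $\pi\colon\HH\longrightarrow\Z^m$ by
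\[
\pi(\epsilon,a,x)=(a^{(2)},\dots,a^{(D)},x^{(1)},\dots,x^{(D)}).
\]
We measure distances in $\mathbb{R}^m$ with the maximum norm. Two points of $8\Z^m$ are \emph{neighbours} if they differ by 8 in one coordinate and agree in the others.

\begin{proposition}\label{coarse}
The graph $\HH$ has the following properties.
\begin{enumerate}
\item The images under $\pi$ of adjacent vertices are at most $L$ apart.
\item There are vertices $v(\xi)$ of $\HH$, for $\xi\in8\Z^m$, such that whenever $\xi$ and $\xi'$ are neighbours there is a path in $\HH$ from $v(\xi)$ to $v(\xi')$ whose image under $\pi$ lies within $L$ of $\xi$.
\end{enumerate}
\end{proposition}
\begin{proof}
Suppose that $(1,a,x)$ and $(-1,a',x')$ are adjacent in $\HH$. By Lemma~\ref{ring}(i),
\[
\|a'-a\|=2\|x-x'\|^2\leq\Tr\bigl(2(x-x')^2\bigr)=\Tr(a'-a)\leq L.
\]
Lemma~\ref{ring}(ii) now gives (i).

For (ii), let $a,x\in8R$ be the elements with $a^{(1)}=0$ whose remaining coordinates are those of $\xi$. Choose $t$ as in Lemma~\ref{sieve}(i), and define $v(\xi)=(1,a,x+2t)$. If $\xi$ and $\xi'$ are neighbours, then the second entries of $v(\xi)$ and $v(\xi')$ differ by an element of $8R$, the third entries differ by an element of $2R$, and both differences have norm at most $10\Lambda\leq\Lambda^2$. The path from Lemma~\ref{connect} lies in $\HH$, and its image is within $\Lambda^{C_1}+2\Lambda\leq L$ of $\xi$.
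\end{proof}

\section{Long induced cycles}\label{sec5}

In this section we prove Theorem~\ref{thmA}. Let $M=16L$, and fix a point $\xi_0\in8\Z^m$. A \emph{segment} is a line segment of length $M$, parallel to an axis, with endpoints in $\xi_0+M\Z^m$. A \emph{polygon} is a simple closed curve made from segments.

\begin{lemma}\label{tube}
For each polygon $\Gamma$ with $n$ segments there is an induced cycle in $\HH$ of length greater than $2n$ whose image under $\pi$ lies within $L$ of $\Gamma$. These cycles can be chosen so that distinct polygons give cycles with distinct vertex sets.
\end{lemma}
\begin{proof}
We identify $\Gamma$ with $\mathbb{R}/nM\Z$ by arc length; note that $nM\geq64L$. Disjoint segments are at least $M$ apart. Consequently, two points of $\Gamma$ at distance $d<M$ lie on equal or consecutive segments, and they are joined by an arc of length at most $2d$.

Let $\HH_\Gamma$ be the subgraph of $\HH$ induced on the vertices $v$ for which $\pi(v)$ is within $L$ of $\Gamma$. For each such $v$, choose $\theta(v)\in\Gamma$ within $L$ of $\pi(v)$. If $u$ and $v$ are adjacent, then $\theta(u)$ and $\theta(v)$ are at most $3L$ apart, by Proposition~\ref{coarse}(i). Hence $\theta(v)-\theta(u)$ has a unique representative $\delta(u,v)$ in $[-6L,6L]$, and $\delta(v,u)=-\delta(u,v)$. The sum of $\delta$ over the edges of a closed path in $\HH_\Gamma$ is an integer multiple of $nM$, and we call this integer the \emph{winding number} of the path.

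There is a closed path of winding number 1. To see this, list the points $\xi$ of $8\Z^m$ on $\Gamma$ in order, and concatenate the paths from Proposition~\ref{coarse}(ii). On the part from $v(\xi)$ to $v(\xi')$ the values of $\theta$ stay within arc length $4L$ of $\xi$. Therefore $\theta$ goes round $\Gamma$ exactly once as $\xi$ does.

Now let $\gamma$ be a shortest closed path in $\HH_\Gamma$ with nonzero winding number. Its length is at least $nM/(6L)>2n\geq8$. A chord would split $\gamma$ into two shorter closed paths whose winding numbers add up to that of $\gamma$, and one of these would contradict the choice of $\gamma$. Thus $\gamma$ has no chords, so it is an induced cycle.

Finally, since the winding number is nonzero, every point of $\Gamma$ is within $3L$ of $\theta(\gamma)$, and hence within $4L$ of $\pi(\gamma)$. On the other hand, the midpoint of a segment that is not part of $\Gamma$ is at least $8L$ from $\Gamma$, and hence at least $7L$ from $\pi(\gamma)$. So $\Gamma$ can be recovered from the vertex set of $\gamma$.
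\end{proof}

It remains to fit many long polygons into the region covered by Lemma~\ref{embed}.

\begin{proposition}\label{many}
There is an absolute constant $C_2$ such that if the number
\[
A=N^{3/2-3/(2D)}\Lambda^{-C_2D}
\]
is at least 1, then $\F_N$ contains at least $2^A$ induced cycles, with distinct vertex sets, each of length at least $\max\{A,5\}$.
\end{proposition}
\begin{proof}
Let
\[
X=8\left\lfloor\frac{N^{1/(2D)}}{32}\right\rfloor\quad\text{and}\quad r=\left\lfloor\frac{X}{M\Lambda^3}\right\rfloor,
\]
so that $16X^2\leq N^{1/D}$. Since $M\leq\Lambda^{C_1+2}$, there is an absolute constant $C_3>0$ such that $r\geq N^{1/(2D)}\Lambda^{-C_3}$ whenever the right-hand side is at least 3. We take $C_2=3C_3+3$. The hypothesis $A\geq1$ then gives $N^{1/(2D)}\geq\Lambda^{C_3+1}$. Therefore $r\geq3$ and
\[
r^{3D-3}\geq A\Lambda^{3D}\geq A+1.
\]

Let $\xi_0$ be the point whose $x^{(1)}$-coordinate is $X$ and whose other coordinates are 0. Consider the box of points $\xi_0+Mg$, where $g\in\Z^m$ has its first $D-1$ coordinates in $\{0,\dots,r^2-1\}$ and its last $D$ coordinates in $\{0,\dots,r-1\}$. Suppose that $(\epsilon,a,x)$ is a vertex of $\HH$ whose image lies within $L$ of the convex hull of this box. By Lemma~\ref{ring}(ii),
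\[
\|a\|\leq\Lambda^2Mr^2\leq X^2\quad\text{and}\quad\|z-2X\|\leq2\Lambda^2Mr+1\leq\frac{2X}{\Lambda}+1\leq\frac X5,
\]
so the vertex lies in $\G_X$. By Lemmas~\ref{embed} and~\ref{tube}, distinct polygons in the box give distinct induced cycles in $\F_N$.

The points of the box with last coordinate 0 form a grid with $r^{3D-3}$ points. Like any rectangular grid, it has a path that visits each point once. The product of this path with the first three values of the last coordinate is a copy of a planar grid with two rows of $r^{3D-3}-1\geq A$ squares. Take all the squares of the lower row together with any set of squares from the upper row. The boundary of the resulting region is a polygon with at least $2A+2$ segments. This gives at least $2^A$ polygons, as required.
\end{proof}

Theorem~\ref{thmA} follows on choosing the degree $D$ suitably.

\begin{proof}[Proof of Theorem~\ref{thmA}]
Let $u=(\log N/\omega)^{1/3}$. Since $u\geq(\log2)^{1/3}>2/3$, we can choose $k\geq1$ with $u\leq D\leq3u$. We have $k(\omega+k)\leq2k^2\omega\leq4D\omega$, so
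\[
\frac{\log A}{\log N}\geq\frac32-\frac{3}{2D}-O\left(\frac{D^2\omega}{\log N}\right)\geq\frac32-\frac Cu,
\]
for an absolute constant $C$. That is, $A\geq N^{3/2-\varepsilon(N)}$. If $A\geq1$, then $\ell_N\geq A$, by Proposition~\ref{many} and Lemma~\ref{chord}. If $A<1$, then the same inequality holds because $(1,1,1)$ is irreducible.
\end{proof}

\section{Points and lines modulo $N$}\label{sec6}

Here we prove Theorem~\ref{thmB}. We think of a triple $\sigma=(x,y,s)$ in $(\ZN)^3$ as the point $(x,y)$ together with the line of slope $s$ through that point. Given another triple $\sigma'=(x',y',s')$, we define
\[
\Delta(\sigma,\sigma')=y+s(x'-x)-y',
\]
which vanishes when the point of $\sigma'$ lies on the line of $\sigma$. Theorem~\ref{thmB} will be deduced from the following inequality.

\begin{theorem}\label{match}
Let $S$ be a subset of $(\ZN)^3$ such that $\Delta(\sigma,\sigma')\neq0$ for all distinct $\sigma,\sigma'\in S$. Then
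\[
|S|\leq N^{3/2}\prod_{p^e\parallel N}(e+1)\left(\frac{\Omega(N)}{e}\right)^e.
\]
\end{theorem}

We work with complex matrices whose rows and columns are indexed by $S$. For $0\leq\theta\leq\pi/2$, let $\mathscr{K}(\theta)$ be the closed convex cone generated by the matrices $\zeta P$, where $P$ is Hermitian positive semidefinite and $|\arg\zeta|\leq\theta$. The sum of the entries of a matrix in $\mathscr{K}(\theta)$ has nonnegative real part. Also, entrywise products of positive semidefinite matrices are positive semidefinite, by Schur's product theorem. Hence the entrywise product of matrices from $\mathscr{K}(\theta)$ and $\mathscr{K}(\theta')$ lies in $\mathscr{K}(\theta+\theta')$, provided that $\theta+\theta'\leq\pi/2$.

For divisors $a$ and $b$ of $N$, let $B_{a,b}(\sigma,\sigma')$ be 1 if $x\equiv x'\pmod a$ and $s\equiv s'\pmod b$, and 0 otherwise. This is the matrix of an equivalence relation, so it is positive semidefinite. The next lemma contains the main step.

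\begin{lemma}\label{local}
Let $p^e$ be a prime power that divides $N$, let $\chi$ be an additive character of $\Z/p^e\Z$, and let $\rho>1$. Then the matrix with entries
\[
\sum_{\substack{g,h\geq0\\ g+h\leq e}}(\rho\sqrt p)^{g+h}B_{p^g,p^h}(\sigma,\sigma')\,\chi(\Delta(\sigma,\sigma'))
\]
belongs to $\mathscr{K}(\pi/(2\rho))$.
\end{lemma}
\begin{proof}
Let $\chi$ have order $p^f$, where $0\leq f\leq e$, and regard it as a faithful character of $\Z/p^f\Z$. For $0\leq g\leq f$ we define a function on $\Z/p^f\Z$ by
\[
E_g^\sigma(u)=
\begin{cases}
p^{g/2}\chi(y+s(u-x)),&\text{if }u\equiv x\pmod{p^g},\\
0,&\text{otherwise.}
\end{cases}
\]
Suppose that $g+h\leq f$. The supports of $E_g^\sigma$ and $E_{f-h}^{\sigma'}$ meet only if $x\equiv x'\pmod{p^g}$, and then they meet in the points $u=x'+p^{f-h}t$, for $t$ modulo $p^h$. At such a point,
\[
E_g^\sigma(u)\overline{E_{f-h}^{\sigma'}(u)}=p^{(g+f-h)/2}\chi\bigl(\Delta(\sigma,\sigma')+(s-s')p^{f-h}t\bigr).
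\]
Summing over $t$, we obtain the inner product
\begin{equation}\label{gram}
\bigl\langle E_g^\sigma,E_{f-h}^{\sigma'}\bigr\rangle=p^{(f+g+h)/2}B_{p^g,p^h}(\sigma,\sigma')\,\chi(\Delta(\sigma,\sigma')).
\end{equation}

Consider first a term of the sum with $g+h>f$. Choose nonnegative integers $g_0\leq g$ and $h_0\leq h$ with $g_0+h_0=f$. By \eqref{gram}, the matrix with entries $B_{p^{g_0},p^{h_0}}\chi(\Delta)$ is a positive multiple of a Gram matrix. Its entrywise product with $B_{p^g,p^h}$ has entries $B_{p^g,p^h}\chi(\Delta)$. Hence this term is positive semidefinite.

Consider now the terms with $g+h\leq f$. By \eqref{gram}, with $g'=f-h$, their sum is $\rho^fp^{-f/2}$ times
\[
\sum_{0\leq g\leq g'\leq f}\rho^{-(g'-g)}\bigl\langle E_g^\sigma,E_{g'}^{\sigma'}\bigr\rangle
=\int_{|\zeta|=1}\frac{1}{1-\zeta/\rho}\left\langle\sum_{g=0}^f\zeta^gE_g^\sigma,\sum_{g'=0}^f\zeta^{g'}E_{g'}^{\sigma'}\right\rangle\frac{|d\zeta|}{2\pi},
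\]
as we see by expanding $1/(1-\zeta/\rho)$ as a geometric series. For each $\zeta$ the inner products in the integrand form a Gram matrix, and
\[
|\arg(1-\zeta/\rho)|\leq\arcsin(1/\rho)\leq\pi/(2\rho).
\]
Therefore the integral lies in $\mathscr{K}(\pi/(2\rho))$, and the lemma follows.
\end{proof}

We can now combine the prime factors of $N$.

\begin{proof}[Proof of Theorem~\ref{match}]
For each $p^e\parallel N$, choose $\rho_p>\Omega(N)/e$. Then $\rho_p>1$ and $\sum_p1/\rho_p<1$. Let $w$ be the completely multiplicative function on the divisors of $N$ with $w(p)=\rho_p\sqrt p$. For an additive character $\chi$ of $\ZN$, define
\[
W_\chi(\sigma,\sigma')=\sum_{ab\mid N}w(ab)B_{a,b}(\sigma,\sigma')\,\chi(\Delta(\sigma,\sigma')),
\]
where the sum is over ordered pairs of positive integers $a,b$. Let $T_\chi$ be the sum of the entries of $W_\chi$. By the Chinese remainder theorem, $W_\chi$ is the entrywise product of matrices of the type in Lemma~\ref{local}, one for each prime factor of $N$. Thus $W_\chi\in\mathscr{K}(\pi/2)$, so $\operatorname{Re}T_\chi\geq0$.

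The sum $\sum_\chi\chi(\Delta(\sigma,\sigma'))$ is $N$ if $\sigma=\sigma'$ and 0 otherwise. Hence
\[
\sum_\chi T_\chi=N|S|\sum_{ab\mid N}w(ab)\leq N|S|\Biggl(\prod_{p^e\parallel N}(e+1)\rho_p^e\Biggr)\sum_{t\mid N}t^{1/2}.
\]
Next, the equivalence relation $B_{a,b}$ has at most $ab$ classes, so the sum of its entries is at least $|S|^2/(ab)$, by the Cauchy--Schwarz inequality. For the trivial character $\chi_0$ this gives
\[
T_{\chi_0}\geq|S|^2\sum_{ab\mid N}\frac{w(ab)}{ab}\geq|S|^2\sum_{t\mid N}t^{-1/2}=\frac{|S|^2}{\sqrt N}\sum_{t\mid N}t^{1/2}.
\]
Since $T_{\chi_0}\leq\sum_\chi\operatorname{Re}T_\chi$, we deduce that $|S|\leq N^{3/2}\prod(e+1)\rho_p^e$. It remains only to let each $\rho_p$ decrease to $\Omega(N)/e$.
\end{proof}

To apply this result to a path, we use the fact that the vertices that can follow a given vertex of $\E_N$ form a line.

\begin{proof}[Proof of Theorem~\ref{thmB}]
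The graph $\F_2$ has three vertices, so $\ell_2\leq4$, and we can assume that $N\geq3$. Take an irreducible $\lambda$-quiddity of size $n$, with path $v_i=(a_i,b_i)$ in $\E_N$. By Lemma~\ref{chord}, and because $-1\neq1$, for $0\leq i,j\leq n-2$ we have
\begin{equation}\label{only}
\det(v_i,v_j)=1\quad\text{if and only if}\quad j=i+1.
\end{equation}

The proportion of vertices of $\E_N$ whose first coordinate is a unit is $\kappa=\prod_{p\mid N}(1+1/p)^{-1}$. The group $\SL(\ZN)$ is transitive on vertices. By averaging over this group, we can therefore assume that $a_i$ is a unit for at least $\kappa(n-2)$ of the indices $i=0,\dots,n-3$. For these indices, let $\sigma_i=(a_{i+1},b_{i+1},b_ia_i^{-1})$. Then
\[
a_i\Delta(\sigma_i,\sigma_j)=(a_ib_{i+1}-b_ia_{i+1})-(a_ib_{j+1}-b_ia_{j+1})=1-\det(v_i,v_{j+1}).
\]
By \eqref{only}, this vanishes only when $i=j$. The triples $\sigma_i$ are thus distinct and satisfy the hypothesis of Theorem~\ref{match}, which gives $n-2\leq\eta(N)N^{3/2}$.
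\end{proof}

\section{Enumerating irreducible $\lambda$-quiddities}\label{sec7}

We finish by proving Theorem~\ref{thmC}, which says that for $N\in\mathscr{N}$ the exponent $3/2$ governs both the largest size and the number of irreducible $\lambda$-quiddities.

\begin{proof}[Proof of Theorem~\ref{thmC}]
If $N$ is a prime power, then $\eta(N)\leq3\log_2N$. In general, $(1+1/p)(e+1)\leq3^e$, so $\eta(N)\leq(3\Omega(N))^{\Omega(N)}$. Hence $\eta(N)=N^{o(1)}$ on $\mathscr{N}$, and Theorems~\ref{thmA} and~\ref{thmB} give $\ell_N=N^{3/2+o(1)}$.

Let $I_N$ be the number of irreducible $\lambda$-quiddities over $\ZN$. Each is a sequence of at most $\ell_N$ residues, so $I_N\leq N^{\ell_N+1}$, which is $\exp(N^{3/2+o(1)})$ on $\mathscr{N}$.

For the lower bound, let $N$ be any large integer and choose $k$ as in the proof of Theorem~\ref{thmA}. Proposition~\ref{many} provides at least $2^A$ induced cycles in $\F_N$, where $A\geq N^{3/2-\varepsilon(N)}$. Each cycle gives an irreducible $\lambda$-quiddity, by Lemma~\ref{chord}. That $\lambda$-quiddity determines the cycle up to the action of $\SL(\ZN)$, a group of order at most $N^3$. Therefore
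\[
I_N\geq2^AN^{-3}\geq\exp(N^{3/2-o(1)}),
\]
as required.
\end{proof}

Identifying $\lambda$-quiddities that differ by a cyclic permutation or a reversal divides $I_N$ by at most $2\ell_N$, so the same estimate holds for the number of equivalence classes.

\begin{thebibliography}{99}

\bibitem{CPZ} A. Cohen, C. Pohoata, and D. Zakharov, \emph{Lower bounds for incidences}, Invent. Math. \textbf{240} (2025).

\bibitem{CoCo} J. H. Conway and H. S. M. Coxeter, \emph{Triangulated polygons and frieze patterns}, Math. Gaz. \textbf{57} (1973), 87--94 and 175--183.

\bibitem{Cu} M. Cuntz, \emph{A combinatorial model for tame frieze patterns}, M\"unster J. Math. \textbf{12} (2019), 49--56.

\bibitem{CuHo} M. Cuntz and T. Holm, \emph{Frieze patterns over integers and other subsets of the complex numbers}, J. Comb. Algebra \textbf{3} (2019), 153--188.

\bibitem{CuMa} M. Cuntz and F. Mabilat, \emph{Comptage des quiddit\'es sur les corps finis et sur quelques anneaux $\ZN$}, preprint (2023).

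\bibitem{HPVZ} Z. Hunter, C. Pohoata, J. Verstra\"ete, and S. Zhang, \emph{Large point-line matchings and small Nikodym sets}, preprint (2026).

\bibitem{ISW} T. Ill\'es, T. Sz\H{o}nyi, and F. Wettl, \emph{Blocking sets and maximal strong representative systems in finite projective planes}, Mitt. Math. Sem. Giessen \textbf{201} (1991), 97--107.

\bibitem{Ma1} F. Mabilat, \emph{Combinatoire des sous-groupes de congruence du groupe modulaire}, Ann. Math. Blaise Pascal \textbf{28} (2021), 7--43.

\bibitem{Ma2} F. Mabilat, \emph{Finiteness of the number of irreducible $\lambda$-quiddities over a finite commutative and unitary ring}, arXiv:2404.10521.

\bibitem{Ma3} F. Mabilat, \emph{Maximal size of irreducible $\lambda$-quiddities over polynomial and formal power series rings}, arXiv:2604.12547.

\bibitem{MOT} S. Morier-Genoud, V. Ovsienko, and S. Tabachnikov, \emph{$\SL(\Z)$-tilings of the torus, Coxeter--Conway friezes and Farey triangulations}, Enseign. Math. \textbf{61} (2015), 71--92.

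\bibitem{MuWi} D. Mubayi and J. Williford, \emph{On the independence number of the Erd\H{o}s--R\'enyi and projective norm graphs and a related hypergraph}, J. Graph Theory \textbf{56} (2007), 113--127.

\bibitem{Ov} V. Ovsienko, \emph{Partitions of unity in $\textnormal{SL}(2,\Z)$, negative continued fractions, and dissections of polygons}, Res. Math. Sci. \textbf{5} (2018), article 21.

\bibitem{Po} C. Pohoata, \emph{The sharp exponent for the minimal distance problem}, preprint (2026).

\bibitem{SSZ} I. Short, M. Van Son, and A. Zabolotskii, \emph{Frieze patterns and Farey complexes}, Adv. Math. \textbf{472} (2025).

\end{thebibliography}

\end{document}
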